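\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A sharp threshold for hyperbolicity]{On the zeros of polynomials generated by $1/(P(t)+Ct^{s}+zt^{r})$: a sharp threshold at fourteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the polynomials $H_m(z)$ generated by $1/(P(t)+Ct^s+zt^r)$, where $P$ has only positive zeros, $P(0)>0$ and $C(s-r)>0$. Forg\'acs and Tran conjectured that all of them are hyperbolic. For $\{r,s\}=\{1,2\}$ we prove this whenever $\deg P\le14$. The bound is best possible, and the result contains the 6-conjecture of E\u{g}ecio\u{g}lu, Redmond and Ryavec. For arbitrary $P$ and $r\ne s$, we show that the conjecture holds for small $|C|$ if and only if the smallest zero of $P$ has multiplicity at most $14$.
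\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a real polynomial of degree $n\ge1$ with only positive zeros and $P(0)>0$, let $r,s$ be positive integers, and let $C\in\mathbb R$. The relation
\begin{equation}\label{eq:gen}
\sum_{m=0}^\infty H_m(z)t^m=\frac1{D(t)},\qquad D(t)=P(t)+Ct^s+zt^r,
\end{equation}
defines a sequence of polynomials. We ask when all of them are hyperbolic, that is, have only real zeros.

The case $C=0$ is well understood. Extending \cite{ft1}, Forg\'acs and Tran \cite[Theorem 1]{ft} proved that if $\max\{n,r\}>1$, then for large $m$ the zeros of $H_m$ lie in an explicit real interval, which they fill densely. Br\"and\'en and Saud Maia Leite \cite[\S4.1]{bl} used total nonnegativity to obtain hyperbolicity, together with interlacing, for every $m$. Denominators $P(t)+zt^rQ(t)$ with $P$ and $Q$ hyperbolic are treated in \cite{ft2}.

These results require the part of the denominator that is free of $z$ to be hyperbolic, and $P(t)+Ct^s$ need not be. Forg\'acs and Tran \cite[\S3]{ft} nevertheless conjectured that every $H_m$ is hyperbolic whenever $C(s-r)\ge0$. They were led to this by E\u{g}ecio\u{g}lu, Redmond and Ryavec \cite{err}, who proved hyperbolicity for the denominator $1-zt+ct^2+t^3$ with $c\ge3$ (a necessary condition, by \cite{bbs}). The \emph{6-conjecture} of \cite{err} asserts the same for $1-zt+ct^2-4t^3+t^4$ with $c\ge6$, and the binomial pattern was expected to continue in higher degrees. For $r=1$ the $H_m$ are characteristic polynomials of Toeplitz matrices, up to normalization. A general criterion for the reality of such spectra was stated in \cite{ss} and applied to five-term recurrences in \cite{nd}. Its authors later announced an error in the proof, and we do not use it.

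Our goal is to find out how far the theorem of Forg\'acs and Tran extends to $C\neq0$. From \cite{ft} we take the idea of parametrizing $z$ by the argument of a zero of $D$ and counting sign changes (Lemma \ref{lem:curve}). We count them, however, for a primitive of $H_m$, which is a power sum of the zeros of $D$. No residues then need to be estimated, and it suffices to separate two zeros of $D$ from the others in modulus (Proposition \ref{prop:main}). This separation comes from one inequality on a circle (Lemma \ref{lem:circle}). We obtain the following two results.

\begin{thm}\label{thm:global}
Let $\{r,s\}=\{1,2\}$ and $C(s-r)>0$. If $\deg P\le14$, then for every $m$ the zeros of $H_m(z)$ are real and simple.
\end{thm}

\begin{thm}\label{thm:local}
Let $r\ne s$ and $\max\{\deg P,r\}>1$, and let $\rho$ be the multiplicity of the smallest zero of $P$. There is $C_0=C_0(P,r,s)>0$ such that the following hold whenever $C(s-r)\ge0$ and $|C|\le C_0$.
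\begin{itemize}
\item[(i)] If $\rho\le14$ or $C=0$, then for every $m$ the zeros of $H_m(z)$ are real and simple.
\item[(ii)] If $\rho\ge15$ and $C\ne0$, then infinitely many $H_m(z)$ have non-real zeros.
\end{itemize}
\end{thm}

By (ii), the conjecture of Forg\'acs and Tran is false for every pair $r\ne s$, and Theorem \ref{thm:global} fails in every degree above $14$. In particular, $(1-t)^n+Ct^2+zt$ generates only hyperbolic polynomials for all $C\ge0$ if and only if $n\le14$. The case $n=4$ proves the 6-conjecture, since
\[
1-zt+ct^2-4t^3+t^4=(1-t)^4+(c-6)t^2+(4-z)t.
\]
Sections \ref{sec:global} and \ref{sec:local} contain the proofs. In the last section we show that for most pairs $(r,s)$ a bound on $|C|$ is indispensable, and we list the cases that remain open.

\section{The proof of Theorem \ref{thm:global}}\label{sec:global}

Dividing $D$ by $P(0)$, we assume throughout that
\[
P(t)=\prod_{j=1}^n(1-x_jt)=1-e_1t+e_2t^2-\cdots,\qquad x_1\ge\dots\ge x_n>0 .
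\]
Put $Z(t)=-(P(t)+Ct^s)/t^r$ and $W(t)=tZ'(t)$, so that $D=t^r(z-Z)$. For $m\ge1$ let
\[
F_m(z)=\sum_{D(t)=0}t^{-m},
\]
where zeros are counted with multiplicity. For $r=1$ these are the classical Faber polynomials of $Z(1/t)$.

\begin{lem}\label{lem:faber}
Let $r,s$ be arbitrary, $C(s-r)\ge0$, $m\ge r$ and $d=\lfloor m/r\rfloor$. Then $F_m$ is a polynomial of degree $d$ whose leading coefficient has sign $(-1)^d$, and $F_m'=-mH_{m-r}$.
\end{lem}

\begin{proof}
We have $-\log D=\sum_m F_mt^m/m$, and differentiation in $z$ gives the last claim. The same identity shows that $\deg F_m\le d$, and that the coefficient of $(-z)^d$ is $\frac md[t^{m-rd}](P+Ct^s)^{-d}$. This is positive, because $1/P$ has positive coefficients and either $C\le0$ or $s>m-rd$.
\end{proof}

By Rolle's theorem, $H_{m-r}$ has only real and simple zeros as soon as $F_m$ does.

We work in the lower half-plane and write $t=Re^{-i\vartheta}$, $0<\vartheta<\pi$. If $A,B$ are real and $\beta=\arg(A-Bt)$, then $|A-Bt|\sin\beta=BR\sin\vartheta$. Hence
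\begin{equation}\label{eq:radial}
R\frac{\partial}{\partial R}\log(A-Bt)=-\frac{\sin\beta}{\sin\vartheta}e^{-i(\beta+\vartheta)}
=\frac{1+i\cot\vartheta}2+\frac{e^{-i(2\beta+\vartheta)}}{2i\sin\vartheta}.
\end{equation}
For a point $t_0=\tau e^{-i\theta}$ with $0<\theta<\pi$, set $\phi_j=\arg(1-x_jt_0)\in[0,\pi)$ and $\phi=\sum_j\phi_j$. In the rest of this section $\{r,s\}=\{1,2\}$ and $C(s-r)>0$.

\begin{lem}\label{lem:curve}
For each $\theta\in(0,\pi/r)$ there is a unique $\tau=\tau(\theta)>0$ such that $\phi+r\theta<\pi$ and $z(\theta):=Z(\tau e^{-i\theta})$ is real. The function $z(\theta)$ is continuous and strictly increasing.
\end{lem}

\begin{proof}
We have $-\tau^r\Im Z(t_0)=J(\tau):=|P(t_0)|\sin(\phi+r\theta)-|C|\tau^s\sin\theta$. Since $\phi$ increases with $\tau$, the condition $\phi+r\theta<\pi$ defines an interval $[0,\tau^*)$, possibly unbounded. On this interval \eqref{eq:radial} gives, for $\tau>0$,
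\[
\tau J'(\tau)=-\frac{|P(t_0)|}{\sin\theta}\sum_j\sin\phi_j\sin\bigl(\phi-\phi_j+(r-1)\theta\bigr)-s|C|\tau^s\sin\theta<0 .
\]
Also $J(0)>0$, and $J<0$ near $\tau^*$. Thus $\tau(\theta)$ exists, is unique and is smooth, and $\Im W(t_0)>0$. Taking imaginary parts in $z'/W(t_0)=\tau'/\tau-i$ yields $z'=|W(t_0)|^2/\Im W(t_0)>0$.
\end{proof}

For both choices of $(r,s)$ the denominator has the form considered in our key estimate.

\begin{prop}\label{prop:main}
Let $n\le14$ and $y,w\in\mathbb R$. Suppose that $D(t)=P(t)-yt+wt^2$ has a zero $t_0=\tau e^{-i\theta}$ with $\theta+\phi<\pi$. If $m\ge5$ and $\theta\ge\pi/m$, then the zeros $t$ of $D$ other than $t_0,\overline{t_0}$ satisfy $\sum|\tau/t|^m<1.97$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $m\ge5$ and $d=\lfloor m/r\rfloor$. Proposition \ref{prop:main} gives
\begin{equation}\label{eq:alt}
(-1)^hF_m\bigl(z(h\pi/m)\bigr)>0.03\,\tau(h\pi/m)^{-m},\qquad 1\le h\le d-1 .
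\end{equation}
Moreover, $F_m$ is positive near $-\infty$ and has sign $(-1)^d$ near $+\infty$. So $F_m$ has $d$ real simple zeros, separated by the points $z(h\pi/m)$.

The only polynomials of degree at least $2$ not covered by this are $H_2$ and $H_3$ for $r=1$. With $u=e_1-z$ they are $u^2-(e_2+C)$ and $u^3-2(e_2+C)u+e_3$. Both have positive discriminant, since $e_3^2\le e_2^3$ by Maclaurin's inequalities.
\end{proof}

The proof also shows that the zeros of the $H_m$ accumulate at every point of the interval $z((0,\pi/r))$.

We turn to Proposition \ref{prop:main}. Rescale $t$ so that $\tau=1$, and set $x_j=0$ for $n<j\le14$. The number $y-wt_0=P(t_0)/t_0$ has argument $\theta+\phi\in(\phi_1,\pi)$. Therefore $w>0$ and $\gamma:=y/w<1/x_1$. In the lower half-plane define, with principal branches,
\[
\Lambda(t)=\sum_j\log(1-x_jt)-\log t-\log(y-wt),\qquad \beta_j=\arg(1-x_jt),\qquad \chi=\arg(y-wt),
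\]
and
\[
\Theta=\pi+\Im\Lambda=\sum_j\beta_j+\vartheta+(\pi-\chi),\qquad U=\Re\Lambda-\tfrac12\Im\Lambda .
\]
Since $D$ does not vanish at $0$, $\gamma$ or $1/x_j$, the function $\Lambda$ continues analytically to each real zero of $D$. At a zero of $D$ with $\Im t\le0$ we have $\Lambda=2k\pi i$, so that
\begin{equation}\label{eq:index}
\Theta=(2k+1)\pi,\qquad U=-k\pi
\end{equation}
for an integer $k\ge0$. We call $k$ the \emph{index} of this zero and of its conjugate. The index of $t_0$ is $0$.

\begin{lem}\label{lem:index}
At most two zeros of $D$, counted with multiplicity, have any given index. Every zero $Re^{-i\vartheta}\ne t_0$ with $0\le\vartheta\le\pi$ has index $1\le k\le6$ and satisfies $\tan(\vartheta/2)<7.6$.
\end{lem}

\begin{proof}
Let $\gamma^+=\max\{\gamma,0\}$. The rational function $(t-\gamma^+)\Lambda'(t)$ is a real constant plus simple fractions with real poles and positive residues. Its imaginary part is therefore positive in the lower half-plane. It is the derivative of $\Lambda$ with respect to $\log(t-\gamma^+)$, a variable that ranges over a strip. Integrating along segments, we see that $\Lambda$ is injective in the lower half-plane (the Noshiro--Warschawski argument).

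The image of a neighborhood of a non-real zero of index $k$ covers the full angle $2\pi$ at $2k\pi i$. The image of a half-neighborhood of a real zero of multiplicity $\mu$ covers the angle $\mu\pi$. The first claim follows, and so $t_0,\overline{t_0}$ are the only zeros of index $0$.

Finally, $\beta_1\le\chi$ and $\beta_j\le\pi-\vartheta$ give $\Theta\le14\pi-12\vartheta$. Hence $k\le6$, and $k\ge1$ forces $\vartheta\le11\pi/12$.
\end{proof}

The number $14$ comes from the extreme values of
\[
I(a)=\int_0^a\Bigl(p(u)-\frac1{10}\Bigr)du=\frac12\log(1+a^2)-\frac12\arctan a-\frac a{10},\qquad p(u)=\frac{u-1/2}{1+u^2}.
\]
Let $a_\pm=5\pm\sqrt{19}$. The function $I$ decreases on $[0,a_-]$, increases on $[a_-,a_+]$, and decreases afterwards. We have $I(a_-)=-0.17700\ldots$ and $I(a_+)=0.5739\ldots$, so
\begin{equation}\label{eq:14}
I(a_+)-14I(a_-)<3.053<\pi .
\end{equation}

\begin{lem}\label{lem:circle}
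Let $0<\vartheta<\pi$, $q=\tan(\vartheta/2)$ and $\omega=q/\tan(\theta/2)$.
\begin{itemize}
\item[(i)] $\Theta(e^{-i\vartheta})\le\pi\max\{1,\omega\}$.
\item[(ii)] If $\omega\ge1$ and $q\le7.6$, then $U(e^{-i\vartheta})\ge-\pi+1/\omega$. If in addition $q\ge5/4$, then $U(e^{-i\vartheta})\ge-3$.
\end{itemize}
\end{lem}

\begin{proof}
Put $g=\theta/2$, so that $2g+\phi<\pi$. For real $A,B$ we have
\[
e^{i\vartheta/2}(A-Be^{-i\vartheta})=\cos(\vartheta/2)\bigl(A-B+i(A+B)q\bigr).
\]
If this has argument $\alpha$ at $\vartheta=\theta$, then it is a constant multiple of $\cos(\vartheta/2)(\cos\alpha+i\omega\sin\alpha)$. For $1$, $t$, $1-x_jt$ and $y-wt$, the angles $\alpha$ are $g$, $-g$, $g+\phi_j$ and $3g+\phi$. Since $\Lambda(t_0)=0$, we obtain
\begin{equation}\label{eq:circle}
\Lambda(e^{-i\vartheta})=\Bigl(\sum_j\int_g^{g+\phi_j}+\int_{-g}^g-\int_g^{3g+\phi}\Bigr)E(\alpha)\,d\alpha,
\end{equation}
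where, with $a=\omega\tan\alpha$,
\[
E(\alpha)=\frac d{d\alpha}\log(\cos\alpha+i\omega\sin\alpha)=\frac i\omega+\Bigl(\omega-\frac1\omega\Bigr)\frac{a+i}{1+a^2}.
\]

(i) The function $\Im E=\omega/(\cos^2\alpha+\omega^2\sin^2\alpha)$ has period $\pi$ and mean $1$. So $\Theta$ is the sum of its integrals over the intervals $[g,g+\phi_j]$, $[-g,g]$ and $[3g+\phi,g+\pi]$, whose lengths add up to $\pi$. If $\omega\ge1$, the claim follows from $\Im E\le\omega$.

If $\omega\le1$, then $\Im E$ is a nondecreasing function of $|\sin\alpha|$. For $0\le u\le u'$ with $2g+u+u'\le\pi$, comparing its values at $g+x$ and $g+u+u'-x$, $0\le x\le u$, gives $\int_g^{g+u}+\int_g^{g+u'}\le\int_g^{g+u+u'}$. Hence $\sum_j\int_g^{g+\phi_j}\le\int_g^{g+\phi}$. Also $\int_{-g}^g\le\int_{g+\phi}^{3g+\phi}$, because $[-g,g]$ minimizes the integral among intervals of its length. Thus $\Theta\le\int_g^{g+\pi}\Im E=\pi$.

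(ii) The constant $i/\omega$ contributes nothing to \eqref{eq:circle}. With $f(\alpha)=p(\omega\tan\alpha)$ we therefore have
\begin{equation}\label{eq:U}
-U=\Bigl(\omega-\frac1\omega\Bigr)\Bigl(\int_{g+\phi_1}^{3g+\phi}f-\sum_{j=2}^{14}\int_g^{g+\phi_j}f+\int_0^g\frac{d\alpha}{1+a^2}\Bigr).
\end{equation}
The part of the first integral beyond $\pi/2$, if any, is nonpositive. Indeed, its range starts in $[\pi/2,\pi-g]$ and ends before $\pi+g$, while $f\le0$ on $[\pi/2,\pi]$ and $f(\pi-x)+f(\pi+x)\le0$.

Let $p_0=1/10$ on $[0,a_+]$ and $p_0=p$ on $[a_+,\infty)$. Put $f_0(\alpha)=p_0(\omega\tan\alpha)$ for $0\le\alpha<\pi/2$, and $f_0(\alpha)=0$ for $\alpha\ge\pi/2$. Then $f_0$ is nonincreasing and at most $1/10$. Cutting $[g+\phi_1,3g+\phi]$ into pieces of lengths $\phi_2,\dots,\phi_{14},2g$, we get
\[
\int_{g+\phi_1}^{3g+\phi}f\le\sum_{j=2}^{14}\int_g^{g+\phi_j}f_0+\frac g5+\int_g^{\pi/2}(f-f_0)^+ .
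\]
For $j\ge2$ we have $\phi_j\le\phi/2$, so $g+\phi_j<\pi/2$. We insert the last bound in \eqref{eq:U} and use $\omega\,d\alpha\le da$ and $\omega\tan g=q$. This gives $-U\le(1-\omega^{-2})M(q)$, where
\[
M(q)=13\int_q^\infty(p_0-p)^++\int_q^\infty(p-p_0)^++\frac q5+\arctan q .
\]
On $[0,a_-]$ the function $I$ is convex, so $I(q)\le qI(a_-)/a_-\le-q/4$. By \eqref{eq:14},
\[
M(q)=I(a_+)-14I(a_-)+13I(q)+q/5+\arctan q<3.053
\]
there. On $[a_-,7.6]$ we have $M(q)=I(a_+)-I(q)+q/5+\arctan q$. Its derivative $0.3-(q-1.5)/(1+q^2)$ is positive, and $M(7.6)=2.977\ldots<3$. Both claims now follow, since $\pi-3.053+3.053\,\omega^{-2}\ge1/\omega$ by the arithmetic--geometric mean inequality.
\end{proof}

Next we control $\Theta$ and $U$ along rays.

\begin{lem}\label{lem:rays}
If $0<q=\tan(\vartheta/2)\le7.6$ and $T=\min\{q,5/4\}$, then for all $R>0$
\[
R\,\partial_R\Theta\le7.8/T,\qquad -R\,\partial_RU\le5.82/T .
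\]
\end{lem}

\begin{proof}
By \eqref{eq:radial}, $R\,\partial_R\Lambda$ lies in the disk with center $(11+13i\cot\vartheta)/2$ and radius $15/(2\sin\vartheta)$. Hence
\[
R\,\partial_R\Theta\le\frac7q+\frac q2,\qquad
-R\,\partial_RU\le\frac{15\sqrt5+13}{8q}+\frac{15\sqrt5-13}8\,q-\frac{11}2 .
\]
This proves the first claim, and the second for $q\le2$.

The factor $1-x_jt$ contributes $\frac{\sin\beta_j}{\sin\vartheta}\bigl(\cos(\beta_j+\vartheta)+\frac12\sin(\beta_j+\vartheta)\bigr)$ to $-R\,\partial_RU$. For $q\ge2$ this is nonpositive, because $\vartheta\le\beta_j+\vartheta\le\pi$ and $\cot\vartheta\le-3/4$. By \eqref{eq:radial}, the other two terms of $\Lambda$ contribute at most
\[
\frac32+\frac{(\sqrt5+1)q}8+\frac{\sqrt5-1}{8q}<4.6<\frac{5.82}T .\qedhere
\]
\end{proof}

We now prove Proposition \ref{prop:main}. By \eqref{eq:index} and Lemmas \ref{lem:index} and \ref{lem:circle} (with continuity at $\vartheta=0$), the quotient $D/((t-t_0)(t-\overline{t_0}))$ has no zero on the unit circle. Replace each $x_j$ by $\lambda x_j$, $0\le\lambda\le1$, and choose $y,w$ so that $t_0$ remains a zero. The condition $\theta+\phi<\pi$ persists, so no zero of the quotient meets the circle. At $\lambda=0$ the quotient is constant. Hence all its zeros lie outside the closed unit disk.

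Let $t=Re^{-i\vartheta}$, with $R>1$ and $0\le\vartheta<\pi$, be a zero of index $k\ge1$. We claim that
\begin{equation}\label{eq:bk}
m\log R\ge b_k,\qquad (b_1,\dots,b_6)=(0.15,\ 2.5,\ 3.75,\ 4.6,\ 5.3,\ 5.9).
\end{equation}
As $\sum_ke^{-b_k}<0.985$, the proposition then follows from Lemma \ref{lem:index}. Put $\theta_1=\pi/m\le\theta$. We keep the notation $q,\omega,T$ and set $\omega'=\max\{1,\omega\}$. If $\vartheta\ge\theta_1$, then $q\ge\omega'\pi/(2m)$, and so
\begin{equation}\label{eq:T}
mT\ge\frac\pi2\min\{\omega',3\}.
\end{equation}

\subsection*{Case 1: $\vartheta\le\theta_1$}
Let $t_1=e^{-i\theta_1}$, and put
\[
c=2k+1+\frac{2k}{m-1},\qquad R_*=\cos\theta_1+\sin\theta_1\cot\frac\pi c .
\]
Suppose that $R\le\min\{R_*,c/2\}$. Then $\cos\theta_1\le\Re t\le R_*$ and $|\Im t|\le\frac c2\sin\theta_1$.

If $x_j>0$ and $\alpha=\beta_j(t_1)$, then $1/x_j=\cos\theta_1+\sin\theta_1\cot\alpha$. We check that $\beta_j(t)\le c\alpha$. This is trivial for $\alpha\ge\pi/c$. For $\pi/(2c)\le\alpha<\pi/c$ it holds because $\beta_j(t)<\pi/2$. For smaller $\alpha$ we have $\cot\alpha-\cot(\pi/c)\ge\cot\alpha-\cot2\alpha>1/(2\alpha)$, whence $\tan\beta_j(t)<c\alpha$.

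Similarly, if $\alpha=\pi-\chi(t_1)$, then $\gamma=\cos\theta_1-\sin\theta_1\cot\alpha$ and $\pi-\chi(t)<c\alpha$. Indeed, this is trivial for $\alpha>\pi/c$, and otherwise $0\le\tan(\pi-\chi(t))\le\frac c2\tan\alpha<c\alpha$. Adding these inequalities and using $\Theta(t_1)\le\pi$, we find
\[
\Theta(t)<c(\pi-\theta_1)+\theta_1=(2k+1)\pi,
\]
contrary to \eqref{eq:index}. Thus $R>\min\{R_*,c/2\}$.

Since $m\ge5$ and $\frac d{dc}\cot(\pi/c)\ge1/\pi$,
\[
m(R_*-1)=m\sin\theta_1\Bigl(\cot\frac\pi c-\tan\frac{\theta_1}2\Bigr)\ge2.93\Bigl(\cot\frac\pi{2k+1}+\frac{2k/\pi-1.63}m\Bigr).
\]
The right side exceeds $1$ for $k=1$ and $1.9k$ for $2\le k\le6$, and so does $m(c/2-1)$. Hence $m\log R$ is at least $5\log1.2$ for $k=1$ and at least $5\log(1+0.38k)$ for $k\ge2$. This gives \eqref{eq:bk}.

\subsection*{Case 2: $\vartheta>\theta_1$ and $\omega\le\min\{2k-1,3\}$}
Lemmas \ref{lem:circle}(i) and \ref{lem:rays} give $\log R\ge(2k+1-\omega')\pi T/7.8$. By \eqref{eq:T},
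\[
m\log R\ge\frac{\pi^2}{15.6}\,\omega'(2k+1-\omega')\ge\frac{2k\pi^2}{15.6}>1.26k\ge b_k .
\]

\subsection*{Case 3: $\vartheta>\theta_1$ and $\omega>\min\{2k-1,3\}$}
Lemma \ref{lem:rays} gives $\log R\ge(k\pi+U(e^{-i\vartheta}))T/5.82$, and we apply Lemma \ref{lem:circle}(ii). If $k\ge2$, then by \eqref{eq:T}
\[
m\log R\ge3\pi^2(k-1)/11.64>2.54(k-1)\ge b_k .
\]
If $k=1$ and $q\le5/4$, then $m\log R\ge mq/(5.82\,\omega)\ge\pi/11.64>b_1$. If $k=1$ and $q>5/4$, then $m\log R\ge\frac{25}4(\pi-3)/5.82>0.152>b_1$. This proves \eqref{eq:bk}, and with it Proposition \ref{prop:main}. \qed

\section{The proof of Theorem \ref{thm:local}}\label{sec:local}

We start from $C=0$. Hyperbolicity of $H_m$ is known in this case \cite{bl}, but we need simple zeros, and we need them for $F_m$.

\begin{lem}\label{lem:zero}
If $C=0$, $\max\{n,r\}>1$ and $m\ge r$, then the zeros of $F_m$ are real and simple.
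\end{lem}

\begin{proof}
For a real power series $A$ with $A_0=1$, let $S_l(A)$ be the number of sign changes in its coefficients $A_0,\dots,A_l$, zeros being deleted. The last nonzero one of these has sign $(-1)^{S_l(A)}$. Multiplying a polynomial by $1-xt$, $x>0$, adds at least one sign change, as in the proof of Descartes' rule. Therefore
\begin{equation}\label{eq:desc}
S_l((1-xt)A)\ge S_l(A),\quad\text{with strict inequality if }A_l=0 .
\end{equation}
Fix $z>0$, and let $H=1/D$ and $G=PH=1-zt^rH$. Then $S_l(G)=0$ for $l<r$, and $S_l(G)=1+S_{l-r}(H)$ for $l\ge r$.

We claim that $H_l=0$ implies $H_{l-1}H_{l+1}<0$. Let $l$ be the least counterexample. Then $H_{l-1}\ne0$, $S_{l+1}(H)=S_l(H)=:S$, and $S_{l+1}(G)\le S+1$. The series $B=(1-x_1t)H$ has $S_l(B)\ge S+1$ and $B_{l+1}=H_{l+1}$. If $H_{l+1}\ne0$, parity gives $S_{l+1}(G)\ge S_{l+1}(B)\ge S+2$. If $H_{l+1}=0$ and $n\ge2$, then \eqref{eq:desc} again gives $S_{l+1}(G)\ge S+2$. Both are impossible. If $H_{l+1}=0$ and $n=1$, then $r\ge2$ and $G=B$, so $l\ge r$, $S_{l-r}(H)\ge S$ and $H_{l+1-r}=0$. By minimality $H_{l-r}H_{l+2-r}<0$, so that $S>S_{l-r}(H)$. This contradiction proves the claim.

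As in Sturm's theorem, $S_l(H)$ can thus change with $z$ only at zeros of $H_l$, and by at most $1$ at each. It is $0$ for small $z$, and by Lemma \ref{lem:faber} it is $\lfloor l/r\rfloor=\deg H_l$ for large $z$. So the zeros of $H_l$ are positive and simple, and $S_l(H)=h-1$ at the $h$-th of them.

At this zero, with $m=l+r$, we have $G_m=0$, $S_m(G)=h$ and $S_m(H)\ge S_{l+1}(H)=h$. By \eqref{eq:desc}, each series $G^{(j)}=G/(1-x_jt)$ has $S_m(G^{(j)})=h$ and $G^{(j)}_m\ne0$. Consequently
\[
F_m=[t^m]\Bigl(-\frac{tD'}D\Bigr)=\sum_{j=1}^nG^{(j)}_m+(r-n)G_m
\]
has sign $(-1)^h$ there. Together with the signs of $F_m$ near $\pm\infty$, this proves the lemma.
\end{proof}

Two families of functions will appear as scaling limits.

\begin{lem}\label{lem:limits}
\textup{(i)} Let $3\le\rho\le14$, $y\ge0$, $v\in\mathbb R$ and $(y,v)\ne(0,0)$. The zeros of $\Phi(\sigma)=\sigma^\rho-y\sigma+v$ of largest real part are either one real zero of multiplicity at most $2$, or one conjugate pair at which $\Phi'$ is not real.

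\textup{(ii)} For $0\le l<r$, the function $\mathcal E_l(\zeta)=\sum_{h\ge0}(-\zeta)^h/(l+rh)!$ has no multiple real zero.
\end{lem}

\begin{proof}
(i) The largest real part is positive; this is clear if $y=0$, and follows from the Gauss--Lucas theorem if $y>0$. Rescale it to $1$. Then $y\le\rho$, again by Gauss--Lucas.

Suppose that $1+ia'$ and $1+ia$ are zeros, with $0\le a'<a$, and put $\ell=y-v$. The convex function $(1+u)^\rho-\ell^2-y^2u$ vanishes at $a'^2$ and $a^2$, so $|\ell|\le1$. Then $(1+a^2)^\rho\le1+\rho^2a^2$, whence $a^2\le2$. Since $(1+ia)^\rho=\ell+iya$, we have $\rho\arctan a=2k\pi+\chi$ with $k\ge0$ and $\arctan(ya)\le\chi\le\pi$. Therefore
\[
\rho I(a)+\frac{\rho a}{10}=\log|\ell+iya|-\frac\chi2-k\pi\le I(ya)+\frac{ya}{10}-k\pi .
\]
By \eqref{eq:14} we get $k=0$, so $\rho\arctan a\le\pi$. The even polynomials $\Re(1+ia)^\rho$ and $a^{-1}\Im(1+ia)^\rho$ have only real zeros, so each decreases strictly up to its first positive zero. In our range the first is therefore less than $1$, which excludes $a'=0$. The second is injective, which excludes $a'>0$.

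It remains to note that $\Phi''(1)\ne0$, that $\Phi'(\sigma)=(\rho-1)y-\rho v/\sigma$ at a zero $\sigma\ne0$, and that the rightmost zero is real when $v=0$.

(ii) This is a known property of Mittag-Leffler functions, and we include a proof. Only $r\ge2$ and $\zeta>0$ matter. The functions $N_l(x)=x^l\mathcal E_l(x^r)$ satisfy $N_0'=-N_{r-1}$, and $N_l'=N_{l-1}$, $N_l(0)=0$ for $l\ge1$. Take $X>0$ at which none of them vanishes. Let $\nu_l$ be the number of zeros of $N_l$ in $(0,X)$, with multiplicity. Let $\delta_l=1$ if $N_lN_l'(X)<0$, and $\delta_l=0$ otherwise. Rolle's theorem gives $\nu_{l-1}\ge\nu_l+\delta_l$ for $l\ge1$, and $\nu_{r-1}\ge\nu_0-1+\delta_0$. Hence $\sum\delta_l\le1$. Just to the left of a multiple zero, however, two of the $\delta_l$ would equal $1$.
\end{proof}

We now prove Theorem \ref{thm:local}(i). Let $\rho\le14$. By Lemmas \ref{lem:faber} and \ref{lem:zero} and continuity in $C$, it suffices to find $C_0$ such that no $F_m$, $m\ge r$, has a multiple real zero for $C$ in the stated range. Suppose there is no such $C_0$. Then $F_m(z)=F_m'(z)=0$ along a sequence of triples $(C,m,z)$ with $C\to0$ and $z$ real. By Lemma \ref{lem:zero}, $C\ne0$ and $m\to\infty$. We pass to subsequences freely, and assume that $z\to z_*\in[-\infty,\infty]$.

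For any constant $b$, integration over a small circle about the origin gives
\begin{equation}\label{eq:contour}
0=F_m+\frac bmF_m'=\frac1{2\pi i}\oint\frac{W(t)-b}{z-Z(t)}\,\frac{dt}{t^{m+1}} .
\end{equation}
When the circle is enlarged, a simple zero $t_\nu$ of $D$ contributes $(1-b/W(t_\nu))t_\nu^{-m}$. If $b=0$, a double zero contributes $2t_\nu^{-m}$.

\subsection*{Case 1: $z_*$ is finite, and $z_*\ne0$ or $\rho\le2$}
Consider the zeros of least modulus of the nonconstant polynomial $P+z_*t^r$. They are one real zero of multiplicity at most $2$, or a conjugate pair at which the limit of $W$ is not real. For $z_*=0$ this is clear. For $z_*\ne0$, note that $|P|$ increases strictly with $|\arg t|$ on each circle $|t|=R$. Moreover, for $C=0$ the function $W/Z=n-r+\sum_j(x_jt-1)^{-1}$ is non-real off the real axis and has negative derivative on it.

If there is a single simple zero of least modulus, let $t_1$ be the zero of $D$ tending to it, and take $b=0$. Otherwise let $t_1,t_2$ be the two zeros of $D$ tending to those of least modulus, with $|t_1|\le|t_2|$, and take $b=W(t_2)$. In each case these zeros contribute $(\kappa+o(1))t_1^{-m}$ to \eqref{eq:contour}, with $\kappa\ne0$. Here $\kappa=2$ for a double limit, since $W(t_2)/W(t_1)\to-1$ when $t_1\ne t_2$. The integral over a fixed, slightly larger circle is $o(|t_1|^{-m})$, a contradiction.

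\subsection*{Case 2: $z_*=0$ and $\rho\ge3$}
Rescale $t$ so that $P(t)\sim A(1-t)^\rho$ as $t\to1$, where $x_1=1$ and $A>0$. Define $\lambda>0$, $y>0$ and $v$ by
\begin{equation}\label{eq:scale}
C(s-r)=A\lambda^{\rho-1}y,\qquad z+C=A\lambda^\rho v
\end{equation}
and $\max\{y,|v|\}=1$. Then $\lambda\to0$, and we may assume that $(y,v)\to(y_*,v_*)$ and $m\lambda\to x\in[0,\infty]$. Locally uniformly in $\sigma,y,v$,
\begin{equation}\label{eq:limit}
\frac{z-Z(e^{-\lambda\sigma})}{A\lambda^\rho}=\sigma^\rho-y\sigma+v+O(\lambda).
\end{equation}
Thus $\rho$ zeros of $D$ have the form $e^{-\lambda(\sigma_\nu+o(1))}$, where the $\sigma_\nu$ are the zeros of the limiting trinomial. The others stay outside a fixed circle $|t|=1+\delta$.

Let $x=\infty$. By Lemma \ref{lem:limits}(i) we may choose $t_1$ and $b$ as in Case 1, now using the rightmost $\sigma_\nu$. These again contribute $(\kappa+o(1))t_1^{-m}$ with $\kappa\neq0$. Integrating over fixed small circles in the $\sigma$-plane, we see that the other $\sigma_\nu$ contribute $O(|t_1|^{-m}e^{-\delta'm\lambda})$ for some $\delta'>0$. The circle $|t|=1+\delta$ contributes $O((1+\delta)^{-m})$. This contradicts \eqref{eq:contour}.

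Let $x<\infty$. As a function of $v\in\mathbb C$, $F_m$ converges locally uniformly to
\[
\mathcal F(v)=\sum_{\sigma^\rho-y_*\sigma+v=0}e^{x\sigma},
\]
so $\mathcal F(v_*)=\mathcal F'(v_*)=0$. In particular $x>0$. Also $\mathcal F\not\equiv0$, since the positive root dominates as $v\to-\infty$. Now $\mathcal F$ depends only on $\rho$, $x$ and $y_*$. It is therefore also the limit, with the same $m,\lambda,y$, of the polynomials $F_m$ that belong to $P=(1-t)^\rho$ and $(r,s)=(1,2)$. By Hurwitz's theorem, two zeros of these polynomials tend to $v_*$. By \eqref{eq:alt}, between them lies a point where $|F_m|>0.03\,\tau^{-m}$. Here $\tau=e^{O(\lambda)}$, as it is the least modulus of a zero of the denominator. This is incompatible with $\mathcal F(v_*)=0$.

\subsection*{Case 3: $z_*=\pm\infty$}
Write $P+Ct^s=1-\eta t+O(t^2)$, so that $\eta\to e_1>0$. For large complex $z$, let $\epsilon_1,\dots,\epsilon_r$ be the $r$-th roots of $-1/z$, and let $\epsilon$ be their modulus. The polynomial $D$ has exactly $r$ zeros in the closed unit disk, and they satisfy
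\begin{equation}\label{eq:large}
t_\nu=\epsilon_\nu\exp\bigl(-\eta\epsilon_\nu/r+O(\epsilon^2)\bigr),\qquad W(t_\nu)=-z\bigl(r+\eta\epsilon_\nu+O(\epsilon^2)\bigr).
\end{equation}

Suppose that $m\epsilon\to\infty$. Then $\Re\epsilon_\nu$ is maximal either for one index $\nu=1$ or for a conjugate pair $\nu=1,2$, and $|t_\nu|^{-m}=o(|t_1|^{-m})$ for the other indices. In the first situation $F_m\sim t_1^{-m}\ne0$. In the second, take $b=W(t_2)$. Then $1-b/W(t_\nu)=\eta(\epsilon_\nu-\epsilon_2)/r+O(\epsilon^2)$, and the unit circle contributes $O(1)$ to \eqref{eq:contour}. So the term of $t_1$ dominates, a contradiction.

Suppose that $m\epsilon$ is bounded. We may assume that $m=rd+l$ with $0\le l<r$ fixed. Put $\mu=m\eta/r$. Then $F_m/(r\mu^l(-z)^d)$ is a polynomial in $\zeta=\mu^r/z$. By \eqref{eq:large} it converges to $\mathcal E_l(\zeta)$ uniformly on every circle about $\zeta=0$, hence on every disk. Our multiple zeros correspond to bounded real $\zeta$, which contradicts Lemma \ref{lem:limits}(ii). This proves Theorem \ref{thm:local}(i). \qed

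\medskip
For part (ii) we use a variant of the Beraha--Kahane--Weiss theorem \cite{bkw}. The proof by normal families follows Sokal \cite{sokal}.

\begin{lem}\label{lem:bkw}
Let $t_1(z)$ be a simple zero of $D$ that depends analytically on $z$ near a real interval $[z_0,z_1]$. Suppose that it is the only zero of least modulus at $z_0$, and that it is not of least modulus at $z_1$. Then infinitely many $H_m$ have non-real zeros.
\end{lem}

\begin{proof}
Otherwise $h_m=\frac1m\log|H_m|$ is harmonic in the upper half-plane for large $m$. By Cauchy's estimates, these functions are locally uniformly bounded above. Near $z_0$ they converge to $-\log|t_1|$. By Harnack's compactness theorem and the identity theorem, they do so throughout the upper half of a thin rectangle around $[z_0,z_1]$. But $\limsup h_m=-\log\min\{|t|:D(t)=0\}$ by the Cauchy--Hadamard formula. This is a contradiction near $z_1$.
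\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(ii)]
We first show that $\Phi(\sigma)=\sigma^\rho-\rho\sigma+\rho-1$ has a zero with $\Re\sigma>1$. Choose $\alpha\in(0,5\pi/(2\rho))$ with $\rho\alpha=2\pi+\arctan(\rho\tan\alpha)$, and put $\sigma=1+i\tan\alpha$ and $\ell=1+i\rho\tan\alpha$. Then $\sigma^\rho=K\ell$ with $K>0$.

The convex function $(1+u)^\rho-1-\rho^2u$ vanishes at $0$ and is negative at $u=\tan^2(5\pi/(2\rho))$. For $\rho=15$ this is the inequality $(4/3)^{15}<76$. For $\rho\ge16$ it follows from
\[
\sec^{2\rho}\frac{5\pi}{2\rho}\le\sec^{32}\frac{5\pi}{32}<56<1+\Bigl(\frac{5\pi}2\Bigr)^2 .
\]
Hence $K<1$. Since $K|\ell|^2/|\sigma|^2=|\sigma|^{\rho-2}|\ell|>1$, we obtain
\[
\Re\frac{\Phi'(\sigma)}{\Phi(\sigma)}=\frac\rho{K-1}\Bigl(\frac K{|\sigma|^2}-\frac1{|\ell|^2}\Bigr)<0 .
\]
This would be impossible if all zeros of $\Phi$ had real part at most $1$.

For $0\le v<\rho-1$, the trinomial $\sigma^\rho-\rho\sigma+v$ has a simple zero $\sigma(v)>1$, which tends to $1$ as $v\to\rho-1$. It is the only rightmost zero at $v=0$. By the above, it is not rightmost at some $v_1<\rho-1$. Now use \eqref{eq:scale} and \eqref{eq:limit} with $y=\rho$ and $0\le v\le v_1$. For small $|C|$, the zero $t_1=e^{-\lambda(\sigma(v)+o(1))}$ of $D$ satisfies the hypotheses of Lemma \ref{lem:bkw}.
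\end{proof}

\section{Open problems}

Theorem \ref{thm:global} has no restriction on $|C|$. Few other pairs $(r,s)$ can behave in this way.

\begin{prop}
Let $r\ne s$. Suppose that for some $P$, every $H_m$ is hyperbolic for every $C$ with $C(s-r)>0$. Then $s=1$, or $s=2$ and $r$ is even, or $(r,s)\in\{(1,2),(2,4)\}$.
\end{prop}

\begin{proof}
After rescaling $t$ and $z$ we have $D=P(\epsilon t)\pm t^s+zt^r$, where $\pm$ is the sign of $s-r$ and $\epsilon=|C|^{-1/s}$ is small. Let $d=\gcd(r,s)$. As $\epsilon\to0$, the polynomial $H_{rs/d}$ tends to $(-z)^{s/d}+(\mp1)^{r/d}$. This is hyperbolic only if $s\mid r$ or $s=2r$. It remains to exclude $d\ge3$.

Here $Z=Z_0+\epsilon e_1t^{1-r}+O(\epsilon^2)$ locally uniformly for $t\neq0$, where $Z_0=-t^{-r}\mp t^{s-r}$ is a function of $t^d$. On the positive axis, $Z_0$ increases from $-\infty$ to a nondegenerate maximum at a point $t_*$. So $Z$ increases to a local maximum $a$, attained at $t_*+O(\epsilon)$. Let $t_1(z)$, $z<a$, be the inverse function. By the expansion \eqref{eq:large}, it is the only zero of least modulus when $z$ is large and negative.

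Let $\xi=e^{2\pi i/d}$. The equation $Z(\xi t_*e^\sigma)=a$ has two solutions $\sigma\sim\pm\sqrt{c\epsilon(\xi-1)}$, with a constant $c>0$. If $d\ge3$, one of them has negative real part of exact order $\sqrt\epsilon$. Then $t_1(z)$ is not of least modulus for $z$ near $a$, and Lemma \ref{lem:bkw} gives a contradiction.
\end{proof}

Our results leave the following cases undecided.

\begin{problem}
Let $s=1$ and $r\ge3$, or $s=2$ and $r\ge4$ even, or $(r,s)=(2,4)$. For which $n$ are all $H_m$ hyperbolic whenever $\deg P=n$ and $C(s-r)>0$? By Theorem \ref{thm:local}, it is necessary that $n\le14$.
\end{problem}

For $C\ne0$ we have also not proved the analogue of the interval statement in \cite[Theorem 1]{ft}, nor of the interlacing in \cite{bl}.

\begin{problem}
Under the hypotheses of Theorem \ref{thm:global}, do all zeros of $H_m$ lie in $z((0,\pi/r))$, and do they interlace those of $H_{m+1}$?
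\end{problem}

\end{document}
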